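# The sharp rho–footrule inequality for every convex cost and every sample size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ansari and Rockel found the least value of $\mathbb E(U-V)^2$ over pairs of standard uniform variables with prescribed $\mathbb E|U-V|$. We extend their theorem in two directions. First, we solve the problem for every convex cost, with uniqueness for strictly convex costs and a version for asymmetric costs. Second, we solve the finite problem exactly. For every $n$, every possible footrule distance and every convex cost, we find the minimum over permutations of $n$ objects.

## 1. Known results and new results

A *coupling* is a pair $(U,V)$ of random variables, each uniform on $[0,1]$. Spearman's rho and footrule are $\varrho=1-6\mathbb E(U-V)^2$ and $\phi=1-3\mathbb E|U-V|$. For an integer $N\ge1$ put
$$R=\frac1{2N+2},\qquad L=\frac1{2N},\qquad K=\frac1{L-R}=2N(N+1),\qquad Q=[R,L]^2 .$$
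The intervals $[R,L]$ cover all possible positive values of $\mathbb E|U-V|$. For a permutation $\pi$ of $\{1,\dots,n\}$ put
$$D_\pi=\sum_i|i-\pi(i)|,\qquad S_\pi=\sum_i(i-\pi(i))^2.$$
The number $D_\pi$ is even and at most $n^2/2$.

### Known results

Kokol Bukovšek and Stopar [4] found the least $\varrho$ for given $\phi$. They, and then Tschimpke, Schreyer and Trutschnig [5], obtained partial results on the greatest $\varrho$. Ansari and Rockel [1, Theorem 1.1] settled that problem. For $m\in[R,L]$, with $\ell$ the endpoint nearest to $m$, they proved
$$\min_{\mathbb E|U-V|=m}\mathbb E(U-V)^2=\ell(2m-\ell)+\frac{2|m-\ell|^{3/2}}{3\sqrt{N(N+1)}},\tag{1}$$
and showed that the minimizing copula is unique.

They deduced that $S_\pi/n^3$ is at least the right side of (1) at $m=D_\pi/n^2$, improving the bound $S_\pi\ge D_\pi^2/n$ in Diaconis and Graham [3]. They note that their bound is asymptotically sharp but need not be optimal for fixed $n$.

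The quadratic solution was subsequently used to determine the rho–gamma region [2]. The preprint [6] characterizes the laws of sums of two dependent uniform variables by joint tail bounds. Such a characterization implicitly contains every constraint on the law of $V-U$, so we claim no priority for the auxiliary inequality (7) by itself. To our knowledge, the explicit solutions below are new.

### New results

Derivatives of convex functions are right derivatives, and $|W|$ denotes Lebesgue measure.

**Theorem A (all convex costs).** Let $h:[0,1]\to\mathbb R$ be convex and $m\in[R,L]$. Then
$$\min_{\mathbb E|U-V|=m}\mathbb E\,h(|U-V|)=h(R)+\frac K2\min_{\substack{W\subset Q\\ |W|=(m-R)/K}}\iint_W\bigl(h'(x)+h'(y)\bigr)\,dx\,dy.\tag{2}$$
An optimal $W$ is a sublevel set of the integrand, possibly with only part of the top level set included. If $h$ is strictly convex, the minimizing copula is unique.

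For $h(x)=x^2$, either $W$ or its complement is a corner triangle of area $|m-\ell|/K$, and (2) becomes (1). Other costs need new extremizers: for $h(x)=x^p$ with $p>1$, $p\ne2$, and $R<m<L$, the copula of [1] is not optimal (Section 4).

To state the finite result, define for integers $0\le r\le s$
$$b_n(r,s)=\max_{N\ge1}\Bigl\lceil\tfrac12\bigl(2(N+1)r-n\bigr)_+\,(n-2Ns)_+\Bigr\rceil .$$
At most one $N$ gives a nonzero term. For a convex function $k$ on $\{0,\dots,n\}$, with increments $\kappa_j=k(j+1)-k(j)$, put
$$r_p=\#\{j:\kappa_j<-p\},\qquad s_p=\#\{j:\kappa_j\le p\},\qquad \Lambda_n(k)=n\min k+\int_0^\infty b_n(r_p,s_p)\,dp .$$
The integral is a finite sum.

**Theorem B (every sample size).** Let $n\ge2$, let $D$ be an even integer in $[0,n^2/2]$, and let $h$ be convex on $\{0,\dots,n\}$. Then
$$\min_{D_\pi=D}\sum_ih(|i-\pi(i)|)=\max_{\theta\in\mathbb R}\bigl\{\theta D+\Lambda_n(h-\theta\,\mathrm{id})\bigr\}.\tag{3}$$
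In particular,
$$\min_{D_\pi=D}S_\pi=\max_{\theta\in\{1,\dots,n\}}\bigl\{\theta D-n\lfloor\theta^2/4\rfloor+c_n(\theta)\bigr\},\tag{4}$$
where, writing $n=N\theta+e$ with $0\le e<\theta$,
$$c_n(\theta)=\sum_{t\in\theta+2\mathbb Z}\Bigl\lceil\tfrac12(e-N|t|)_+\bigl(\theta-e-(N+1)|t|\bigr)_+\Bigr\rceil .$$

Thus the bound is attained at every even $D$, not only at vertices of a convex hull. For example, at $n=100$ and $D=3750$, the bound of [1] is $145833\frac13$, while the true minimum is $145850$.

Theorem A follows from a result that allows different costs for upward and downward displacements. Fix $q\in(0,1)$ and put $\bar q=1-q$. Given a coupling and an event $A$ of probability $q$, let
$$X\sim\frac{V-U}{2\bar q}\ \text{ given }A,\qquad Y\sim\frac{U-V}{2q}\ \text{ given }A^c .$$
Then $\mathbb EX=\mathbb EY$, since $\mathbb E(V-U)=0$.

**Theorem C (asymmetric costs).** Let $m\in[R,L]$, and let $h_1,h_2:\mathbb R\to(-\infty,\infty]$ be convex and finite near $[R,L]$. Over all $(U,V,A)$ with $\mathbb P(A)=q$ and $\mathbb EX=m$,
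$$\min\bigl(\mathbb Eh_1(X)+\mathbb Eh_2(Y)\bigr)=h_1(R)+h_2(R)+K\min_{\substack{W\subset Q\\|W|=(m-R)/K}}\iint_W\bigl(h_1'(x)+h_2'(y)\bigr)\,dx\,dy.\tag{5}$$
The minimum is attained with $X,Y\in[R,L]$.

The method is to write a convex cost as an integral of distances to nested intervals. One potential bounds each layer, and one coupling attains all these bounds at once. The use of transport potentials follows [1]. Our couplings generalize the weighted line segments of [1], and the last step of our uniqueness proof is theirs.

## 2. The lower bound

**Lemma 1.** Let $w_1,w_2>0$ and $w=w_1+w_2$. Let $r\in[\frac{w_2}{N+1},\frac{w_2}N]$ and $s\in[\frac{w_1}{N+1},\frac{w_1}N]$. Put
$$\alpha=w_1-Ns\in[0,s],\qquad\beta=(N+1)r-w_2\in[0,r],\qquad\delta=\alpha+\beta .$$
Let $F$ be the primitive of the indicator of $[-\beta,\alpha]+(r+s)\mathbb Z$ with $F(-\beta)=0$. Then for all real $u,v$,
$$F(u)-F(v-r)\le\min\bigl\{(r-(v-u))_+,\ \delta+(u-v-s)_+\bigr\}.\tag{6}$$
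Moreover,
$$\int_0^w\bigl(F(u)-F(u-r)\bigr)\,du=\alpha\beta+\delta w_2.$$

*Proof.* The function $F$ is nondecreasing and 1-Lipschitz, and $F(v-r)=F(v+s)-\delta$. This gives (6).

The integral equals $\int_{w-r}^wF-\int_{-r}^0F$. We have $F=0$ on $[-r,-\beta]$, $F(u)=u+\beta$ on $[-\beta,\alpha]$, and $F=\delta$ on $[\alpha,\alpha-\beta+r]$. Since $w-r=N(r+s)+\alpha-\beta$, the integral is
$$N\delta r+(\delta r-\beta^2/2)-\beta^2/2=\delta(\beta+w_2)-\beta^2=\alpha\beta+\delta w_2.\qquad\square$$

**Lemma 2.** In the setting of Theorem C, for $r\le L$ and $s\ge R$,
$$\mathbb E(r-X)_++\mathbb E(Y-s)_+\ge K(r-R)_+(L-s)_+ .\tag{7}$$
The same holds with $X$ and $Y$ exchanged.

*Proof.* We may assume $r,s\in[R,L]$. Apply Lemma 1 with $w_1=q$, $w_2=\bar q$, and with $2\bar qr$, $2qs$ in place of $r,s$. Evaluate (6) at $(U,V)$, using the first bound on $A$ and the second on $A^c$. After taking expectations, the terms $\delta\bar q$ cancel, leaving
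$$2q\bar q\,\bigl(\mathbb E(r-X)_++\mathbb E(Y-s)_+\bigr)\ge\alpha\beta=2q\bar q\,K(r-R)(L-s).$$
For the last assertion, replace $(U,V,A)$ by $(V,U,A^c)$. $\square$

**Proof of "$\ge$" in (5).** Replace each $h_i$ outside $[R,L]$ by its affine continuation with slopes $h_i'(R)$ and $h_i'(L-)$. This can only lower the left side, and it preserves the right side.

Put $f(x,y)=h_1'(x)+h_2'(y)$ on $Q$. Choose $\theta\in[f(R,R),f(L,L)]$ with
$$|\{f<\theta\}|\le(m-R)/K\le|\{f\le\theta\}|.$$
For a suitable $t$, the set
$$W=\{f<\theta\}\cup\{f=\theta,\ x+y\le t\}\tag{8}$$
has the required area, and it minimizes the integral in (5).

Write $\theta=\theta_1+\theta_2$ with $\theta_i\in[h_i'(R),h_i'(L)]$. Subtracting $\theta_i\,\mathrm{id}$ from $h_i$ lowers both sides of (5) by $\theta m$. We may therefore assume that $\theta=0$ and that each $h_i$ attains its minimum in $[R,L]$. Then $\iint_Wf=\iint_Q\min(f,0)$.

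For $p>0$ put
$$r_{i,p}=\sup\{h_i'<-p\}\in[-\infty,L],\qquad s_{i,p}=\inf\{h_i'>p\}\in[R,\infty].$$
By Fubini's theorem,
$$h_i(x)=\min h_i+\int_0^\infty\bigl[(r_{i,p}-x)_++(x-s_{i,p})_+\bigr]\,dp .$$
Apply (7) at $(r_{1,p},s_{2,p})$ and its exchanged form at $(r_{2,p},s_{1,p})$. Note that $(r_{1,p}-R)_+(L-s_{2,p})_+$ is the area of the part of $Q$ where $h_1'(x)<-p$ and $h_2'(y)>p$. Integrating in $p$, and writing $a=h_1'(x)$ and $b=h_2'(y)$, we get
$$\mathbb Eh_1(X)+\mathbb Eh_2(Y)\ge\min h_1+\min h_2+K\iint_Q\bigl[\min(a_-,b_+)+\min(a_+,b_-)\bigr].$$
The integrand equals $a_-+b_-+\min(a+b,0)$. Also $K\iint_Qa_-=h_1(R)-\min h_1$, and likewise for $b_-$. So the right side is $h_1(R)+h_2(R)+K\iint_Wf$. $\square$

## 3. The extremal couplings

The set (8) is downward closed in $Q$. Up to a null set, it is therefore the region below a Lipschitz curve $\Gamma$ from $(R,L)$ to $(L,R)$, along which $x$ is nondecreasing and $y$ is nonincreasing. The curve may run along the boundary of $Q$.

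Along $\Gamma$ put $\xi=2\bar qx$, $\eta=2qy$, and
$$u_j=q+j\xi-(N-j)\eta\quad(0\le j\le N),\qquad v_j=u_{j-1}+\xi=u_j-\eta\quad(1\le j\le N).$$
For $1\le j\le N$, place

- mass $(N-j+1)\,|d\eta|$ at $(u_{j-1},v_j)$, assigned to $A$;
- mass $j\,d\xi$ at $(u_j,v_j)$, assigned to $A^c$.

Add the image of this measure under $(u,v)\mapsto(1-v,1-u)$, with the same assignments. This reflection preserves $v-u$.

Before reflection, the mass attached to $u_j$ is $j\,d\xi+(N-j)|d\eta|=du_j$. The mass attached to $v_j$ is $j\,d\xi+(N-j+1)|d\eta|=dv_j$. Hence the first marginal of the full measure is the sum of the Lebesgue measures on the ranges of the $u_j$ and the $1-v_j$.

Put
$$z_j=\frac{j\bar q}{N+1}+\frac{jq}N,\qquad z_j'=\frac{j\bar q}N+\frac{(j+1)q}{N+1}.$$
Evaluating at the ends of $\Gamma$ shows that $u_j$ has range $[z_j,z_j']$ and $1-v_{N-j}$ has range $[z_j',z_{j+1}]$. Since $z_0=0$ and $z_N'=1$, these ranges tile $[0,1]$. The first marginal is thus uniform, and by reflection so is the second.

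The total mass element on $A$ is $N(N+1)|d\eta|=qK|dy|$, and there $V-U=2\bar qx$. Hence $\mathbb P(A)=q$, and for every Lipschitz $g$ on $[R,L]$,
$$\mathbb Eg(X)=K\int_\Gamma g(x)\,|dy|=g(R)+K\iint_Wg'(x)\,dx\,dy .\tag{9}$$
Similarly, $\mathbb Eg(Y)=g(R)+K\iint_Wg'(y)\,dx\,dy$. Taking $g=\mathrm{id}$ gives $\mathbb EX=m$. Taking $g=h_1$ and $g=h_2$ gives equality in (5). **This proves Theorem C.** $\square$

## 4. Theorem A and two consequences

**Proof of (2).** Given a coupling, toss an independent fair coin, and let $A$ be heads. Put the two coordinates in increasing order on $A$ and in decreasing order on $A^c$. The result is again a coupling, and both $X$ and $Y$ have the law of $|U-V|$.

Theorem C with $q=\frac12$ and $h_1=h_2=h/2$ (infinite outside $[0,1]$) gives the lower bound. The coupling of Section 3 attains it.

**Proof of uniqueness.** Let $h$ be strictly convex. Its affine continuation from $[R,L]$ has the same minimum (2) and is strictly smaller than $h$ outside $[R,L]$. So every minimizer satisfies $R\le|U-V|\le L$ almost surely.

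Let $\gamma_1,\gamma_2$ be minimizing laws. Their average $\gamma$ also minimizes. Write $\gamma^\pm$ for its restrictions to $\{\pm(v-u)>0\}$.

Replacing $\gamma^+$ by the increasing coupling of its own marginals preserves both the condition $v-u\in[R,L]$ and the integral of $v-u$. On the line, the increasing coupling is the unique optimal plan for a strictly convex function of $v-u$, and it is given by a map if the first marginal has no atoms [7, Theorem 2.9]. So $\gamma^+$ lies on a graph $v=T_+(u)\ge u+R$. Likewise, $\gamma^-$ lies on a graph $u=T_-(v)\ge v+R$. The same graphs carry $\gamma_1$ and $\gamma_2$.

Let $\mu_+$ be the $u$-marginal of $\gamma_1^+-\gamma_2^+$, and let $\mu_-$ be the $v$-marginal of $\gamma_1^--\gamma_2^-$. Since $\gamma_1$ and $\gamma_2$ have equal marginals,
$$\mu_+=-(T_-)_\#\mu_-,\qquad\mu_-=-(T_+)_\#\mu_+ .$$
If both signed measures vanish on $[0,t)$, then both vanish on $[0,t+R)$. Starting at $t=0$, we get $\mu_\pm=0$, so $\gamma_1=\gamma_2$. $\square$

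For $q=\frac12$ and symmetric $W$, formula (9) shows that $\mathbb P(|U-V|>x)$ is $K$ times the length of the section of $W$ at $x$, for almost every $x\in[R,L]$. So the law of $|U-V|$ determines $W$. For $h(x)=x^p$ with $p>1$, $p\neq2$, and $R<m<L$, the boundary of $W$ inside $Q$ is not straight. By uniqueness, the quadratic extremizer is not optimal for this cost.

**Corollary 1 (signed displacements).** Let $h:[-1,1]\to\mathbb R$ be convex on $[-1,0]$ and on $[0,1]$, and let $0<\mu\le\frac12$. The infimum of $\mathbb Eh(V-U)$ subject to $\mathbb E|V-U|=\mu$ equals the infimum of (5) over $q$ with $2q\bar q\ge\mu$, taken with
$$m=\frac{\mu}{4q\bar q},\qquad h_1(x)=q\,h(2\bar qx),\qquad h_2(y)=\bar q\,h(-2qy).$$
Here $N$ is chosen so that $m\in[R,L]$, and $h_1,h_2$ are infinite outside $[0,\frac1{2\bar q}]$ and $[0,\frac1{2q}]$ respectively.

*Proof.* Given a coupling, apply Theorem C with $A=\{V>U\}$. Uniform marginals give $\mu/2=\mathbb E[V-U;A]\le q\bar q$. Conversely, the extremizers of Theorem C have $X,Y>0$, so they satisfy $\mathbb E|V-U|=4q\bar qm=\mu$. $\square$

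Write $d_{r,s}(z)=(r-z)_++(z-s)_+$ for the distance from $z$ to $[r,s]$. The next result treats all convex costs simultaneously.

**Corollary 2 (convex order).** Let $Z$ take values in $[0,1]$ and have mean $m\in[R,L]$. There is a coupling with $|U-V|\le Z$ in convex order if and only if
$$\mathbb E\,d_{r,s}(Z)\ge K(r-R)(L-s)\qquad\text{whenever }R\le r\le s\le L .$$

*Proof.* Necessity follows from (7) with $X,Y\sim|U-V|$.

For sufficiency, run the lower-bound proof of Section 2 with $X=Y=Z$, $h_1=h_2=h/2$ and $\theta_1=\theta_2$. It uses only the mean and the displayed inequalities. By Theorem A,
$$\sup_h\min_\gamma\bigl(\mathbb E_\gamma h(|U-V|)-\mathbb Eh(Z)\bigr)\le0.$$
Here $h$ ranges over continuous convex functions, and $\gamma$ over the weakly compact convex set of laws of couplings with $\mathbb E|U-V|=m$. The expression is affine and continuous in each variable. Sion's minimax theorem [8] exchanges the supremum and the minimum, giving one $\gamma$ that works for all $h$. $\square$

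## 5. Proof of Theorem B

In this section we rescale: $R=n/(2N+2)$ and $L=n/(2N)$. Write $k[\pi]=\sum_ik(|i-\pi(i)|)$. Comparing increments shows that for convex $k$ on $\{0,\dots,n\}$,
$$k(z)=\min k+\int_0^\infty d_{r_p,s_p}(z)\,dp.\tag{10}$$

### 5.1 The lower bound

Let $r,s$ be integers with $R<r\le s<L$. Apply Lemma 1 with $w_1=w_2=n/2$, so that
$$\alpha=n/2-Ns,\qquad\beta=(N+1)r-n/2,\qquad b_n(r,s)=\lceil2\alpha\beta\rceil.$$
Put $g(u)=F(u)-F(u-r)-\delta/2$. Then $\int_0^ng=\alpha\beta$. For $u\le v$, add the first bound of (6) at $(u,v)$ to the second at $(v,u)$. By symmetry this gives, for all real $u,v$,
$$G(u,v):=d_{r,s}(|u-v|)-g(u)-g(v)\ge0.\tag{11}$$

The function $g$ is piecewise affine, with breakpoints in $n/2+\mathbb Z$. We claim that
$$2\sum_{i=1}^ng(i-\tfrac12)=b_n(r,s).\tag{12}$$
For even $n$, the midpoint rule is exact and $\alpha,\beta$ are integers, so (12) holds. For odd $n$,
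$$\int_{i-1}^ig=g(i-\tfrac12)+\tfrac18\bigl(g'(i)-g'(i-1)\bigr).$$
Since $0<\alpha<s$ and $0<\beta<r$, we have $g'(0)=1$ and $g'(n)=-1$. The left side of (12) is therefore $2\alpha\beta+\frac12$. This equals $\lceil2\alpha\beta\rceil$, because $2\alpha$ and $2\beta$ are odd.

Summing (11) over the points $(i-\frac12,\pi(i)-\frac12)$ gives
$$d_{r,s}[\pi]\ge b_n(r,s).\tag{13}$$
If no $N$ satisfies $R<r\le s<L$, then $b_n(r,s)=0$ and (13) is trivial. By (10), $k[\pi]\ge\Lambda_n(k)$ for every convex $k$. This proves "$\ge$" in (3).

For the reverse inequality, we construct a sequence of permutations along which $D_\pi$ goes from $0$ to $\lfloor n^2/2\rfloor$ in steps $0,\pm2$. Each member will satisfy $k[\pi]=\Lambda_n(k)$ for some $k=h-\theta\,\mathrm{id}$.

### 5.2 From matchings to permutations

Call the $2n$ points $\frac14,\frac34,\dots,n-\frac14$ *sites*, and let $M$ be a perfect matching of them. Move each site to the midpoint of its unit interval. This gives a 2-regular multigraph on $n$ points, with loops counted twice. Orienting its cycles gives a permutation $\pi_M$, whose displacements are the lengths of the moved edges. An integer length is unchanged by the move, and any other length changes by $\pm\frac12$.

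**Lemma 3.** Let $0\le r\le s$ be integers. Equality holds in (13) for $\pi_M$ in each of these cases:

1. All edge lengths of $M$ lie in $[r,s]$.
2. $R\le r\le s\le L$ and $\sum_{\{u,v\}\in M}d_{r,s}(|u-v|)=2\alpha\beta$, with $\alpha,\beta$ as above.

*Proof.* In case 1, $d_{r,s}[\pi_M]=0$, which forces equality. Case 2 reduces to case 1 if $\alpha\beta=0$, so assume $R<r\le s<L$.

The function $g$ is affine between consecutive points of $\frac12\mathbb Z$. Its sum over all sites is therefore $2\int_0^ng=2\alpha\beta$. By (11), $G$ vanishes on every edge of $M$.

Write an edge as $(\bar u+\varepsilon/4,\ \bar v+\varepsilon'/4)$, where $\bar u,\bar v$ are the midpoints and $\varepsilon,\varepsilon'=\pm1$. For $0\le t\le\frac12$, the difference of $\bar u+\varepsilon t$ and $\bar v+\varepsilon't$ stays between two consecutive integers. So $G(\bar u+\varepsilon t,\bar v+\varepsilon't)$ is affine in $t$ on this interval. It is nonnegative and vanishes at $t=\frac14$, hence also at $t=0$. Sum over the edges and use (12). $\square$

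### 5.3 Schedules

For $1\le N\le n$ and $1\le j\le N$, put
$$L_j^{(N)}=\tfrac12\lceil(n-j+1)/N\rceil.$$
For fixed $N$, these numbers are nonincreasing in $j$, differ by at most $\frac12$, and sum to $n/2$.

Fix $N\le n-1$, and write $L_j=L_j^{(N)}$ and $R_j=L_j^{(N+1)}$. Then
$$\tfrac12\le R_{j+1}\le R_j\le L_j,\qquad |R_j-R|<\tfrac12,\qquad |L_j-L|<\tfrac12.$$
Cut $[0,n]$ into blocks, numbered $0,\dots,2N$, of lengths $R_1,L_1,R_2,\dots,L_N,R_{N+1}$. Place pointers $a_0,\dots,a_{2N}$ at their left ends. The *gaps*
$$x_j=a_{2j-1}-a_{2j-2},\qquad y_j=a_{2j}-a_{2j-1}$$
start at $R_j$ and $L_j$. A pointer advancing by $\frac12$ passes exactly one site. We use two kinds of move.

- $\mathsf A_j$ advances $a_{2j-1},\dots,a_{2N}$ by $\frac12$ and matches the passed sites in consecutive pairs. The new edges have lengths $y_j,\dots,y_N$. The only gap that changes is $x_j$, which rises by $\frac12$.
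- $\mathsf B_i$ does the same with $a_0,\dots,a_{2i-1}$. The new edges have lengths $x_1,\dots,x_i$. The only gap that changes is $y_i$, which falls by $\frac12$.

For each $j$, perform $\mathsf A_j$ exactly $2(L_j-R_j)$ times and $\mathsf B_j$ exactly $2(L_j-R_{j+1})$ times, in any order. In total there are $2R_{N+1}\ge1$ moves of type $\mathsf A$ and $2R_1\ge1$ of type $\mathsf B$. At the end, $a_0=R_1$, $x_j=L_j$ and $y_j=R_{j+1}$. So each pointer has crossed exactly its own block, and we obtain a perfect matching.

A move that changes a gap between $\lambda$ and $\lambda+\frac12$ has *level* $\lambda$. Every level satisfies
$$\max_lR_l-\tfrac12\le\lambda\le\min_lL_l.\tag{14}$$
Fix a list of the $\mathsf A$-moves by nondecreasing level and a list of the $\mathsf B$-moves by nonincreasing level. A *schedule* is a shuffle of these two lists. The ordering and (14) give the following property.

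> (★) Just before and just after an $\mathsf A$-move of level $\lambda$, every $x_l$ lies in $\{\lambda,\lambda+\frac12\}$. The same holds for $\mathsf B$-moves and the $y_l$.

Consider the two extreme schedules. If all $\mathsf A$-moves come first, the edges starting in blocks $2l-2$ and $2l-1$ have length $L_l$. Their number is
$$2\sum_{j\le l}(L_j-R_j)+2\sum_{i\ge l}(L_i-R_{i+1})=2L_l .$$
If all $\mathsf B$-moves come first, the edges starting in blocks $2l-3$ and $2l-2$ have length $R_l$. Their number is
$$2\sum_{j<l}(L_j-R_j)+2\sum_{i\ge l}(L_i-R_{i+1})=2R_l .$$

A matching is determined by its edge lengths listed in order of left endpoints, since the next left endpoint is always the leftmost unused site. Let $M_N$ be the matching whose list consists of $L_l^{(N)}$ repeated $2L_l^{(N)}$ times, for $l=1,\dots,N$. We have shown that "all $\mathsf B$ first" gives $M_{N+1}$ and "all $\mathsf A$ first" gives $M_N$.

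The matching $M_n$ gives the identity permutation. The matching $M_1$ joins the left $n$ sites to the right $n$ sites, so it gives $D_\pi=\sum_i|2i-n-1|=\lfloor n^2/2\rfloor$.

### 5.4 Sorted schedules are optimal

Put $\nabla h(j)=h(j+1)-h(j)$. To an $\mathsf A$-move of level $\lambda$ and a $\mathsf B$-move of level $\mu$, assign the *slope*
$$\tfrac12\bigl(\nabla h(\lfloor\lambda\rfloor)+\nabla h(\lfloor\mu\rfloor)\bigr).$$
Number the $\mathsf A$-list from its beginning and the $\mathsf B$-list from its end. The slope is nondecreasing in both indices. Schedules correspond to downward closed sets of index pairs, namely the pairs in which the $\mathsf A$-move comes first.

Add the pairs one at a time in order of slope, breaking ties by the sum of the indices. This leads from $M_{N+1}$ to $M_N$ by adjacent swaps $\mathsf{BA}\to\mathsf{AB}$.

Fix one such swap. Let $\theta$ be its slope, $\lambda,\mu$ its levels, and $k=h-\theta\,\mathrm{id}$. The increments of $k$ satisfy
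$$\kappa_{\lfloor\lambda\rfloor}+\kappa_{\lfloor\mu\rfloor}=0.\tag{15}$$

**Lemma 4.** The matching $M$ just before the swap satisfies $k[\pi_M]=\Lambda_n(k)$.

*Proof.* Give a move of level $\nu$ the key $\kappa_{\lfloor\nu\rfloor}$ if it has type $\mathsf A$, and $-\kappa_{\lfloor\nu\rfloor}$ if it has type $\mathsf B$. Pairs of slope below $\theta$ have $\mathsf A$ first, and pairs of slope above $\theta$ have $\mathsf B$ first. So keys are nondecreasing along the schedule.

Fix $p>0$ and put $r=r_p$, $s=s_p$. By (10), it suffices to prove equality in (13). Cutting the schedule at the keys $-p$ and $p$ gives three consecutive phases:

1. the $\mathsf A$-moves of level $<r$ and the $\mathsf B$-moves of level $\ge s$;
2. the moves with level in $[r,s)$;
3. the $\mathsf A$-moves of level $\ge s$ and the $\mathsf B$-moves of level $<r$.

By (15), one of $\lambda,\mu$ is $<s$ and one is $\ge r$. Hence (14) gives $R_l\le s$ and $L_l\ge r$ for all $l$.

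*Case $r<R$.* Every $R_l\ge r$, so all gaps and levels are at least $r$. Every $\mathsf B$-move precedes phase 3, and so occurs while all $x_l\le s$. Every $\mathsf A$-move follows phase 1, and so occurs while all $y_l\le s$. All edge lengths lie in $[r,s]$, and Lemma 3 applies.

*Case $s>L$.* Every $L_l\le s$, so all gaps are at most $s$ and all levels are below $s$. Every $\mathsf B$-move follows phase 1, and so occurs while all $x_l\ge r$. Every $\mathsf A$-move precedes phase 3, and so occurs while all $y_l\ge r$. Again Lemma 3 applies.

*Case $R\le r\le s\le L$.* Now $R_j\le r\le s\le L_i$ for all $i,j$. After phase 1, all $x_j=r$ and all $y_j=s$. After phase 2, all $x_j=s$ and all $y_j=r$. Edges made in phase 2 have lengths in $[r,s]$.

In phase 1, a move $\mathsf B_i$ contributes $\sum_{j\le i}(r-x_j)$ to the sum of $d_{r,s}$ over the edges. This is half the number of later moves $\mathsf A_j$ with $j\le i$ in that phase. A move $\mathsf A_j$ contributes $\sum_{i\ge j}(y_i-s)$, which is half the number of later moves $\mathsf B_i$ with $i\ge j$ in that phase.

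Thus each pair $(\mathsf A_j,\mathsf B_i)$ in phase 1 with $j\le i$ contributes $\frac12$, whichever move comes first. The same holds in phase 3, with "earlier" in place of "later". The total is
$$2\sum_{j\le i}\bigl[(r-R_j)(L_i-s)+(L_j-s)(r-R_{i+1})\bigr]=2\sum_{j=1}^{N+1}(r-R_j)\sum_{i=1}^N(L_i-s)=2\alpha\beta .$$
Lemma 3 applies. $\square$

### 5.5 No even value is skipped

**Lemma 5.** The swap can be split into changes of the matching, each of which preserves $k[\pi_M]$ and changes $D_{\pi_M}$ by $0$ or $\pm2$.

*Proof.* Let the swap be $\mathsf B_i\mathsf A_j\to\mathsf A_j\mathsf B_i$. If $j>i$, the two moves use disjoint pointers and the matching does not change.

Let $j\le i$. Each shared pointer $a_{2j-1},\dots,a_{2i-1}$ passes two adjacent sites. One lies on an edge made by $\mathsf B_i$, and the other on an edge made by $\mathsf A_j$. The swap exchanges these two endpoints at every shared pointer. Call one such exchange a *flip*. A flip at an odd pointer lengthens both edges by $\frac12$, and a flip at an even pointer shortens both by $\frac12$.

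By (★), both before and after the swap, the edges of $\mathsf B_i$ have lengths in $\{\lambda,\lambda+\frac12\}$ and those of $\mathsf A_j$ have lengths in $\{\mu,\mu+\frac12\}$. We order the flips so that this remains true throughout.

An edge joining two shared pointers is lengthened once and shortened once. If it starts at the smaller allowed length, require the lengthening first. Otherwise require the shortening first. These requirements orient the edges of a path, so they contain no cycle, and some order of the flips satisfies them all.

Now consider one flip in this order. If its two sites lie in the same unit interval, no displacement changes. Otherwise two displacements change by $1$ in the same direction. One moves between $\lfloor\lambda\rfloor$ and $\lfloor\lambda\rfloor+1$, and the other between $\lfloor\mu\rfloor$ and $\lfloor\mu\rfloor+1$. So $D_{\pi_M}$ changes by $\pm2$, and $k[\pi_M]$ is unchanged by (15). $\square$

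**Proof of (3).** Concatenate these sequences for $N=n-1,\dots,1$. The value $D_\pi$ goes from $0$ to $\lfloor n^2/2\rfloor$ in steps $0,\pm2$, so it takes every even value in that range. By Lemmas 4 and 5, each permutation in the sequence satisfies
$$h[\pi]=\theta D_\pi+\Lambda_n(h-\theta\,\mathrm{id}),$$
where $\theta$ is the slope of its swap. Together with Section 5.1, this proves (3).

**Proof of (4).** For $h(z)=z^2$, the slopes are $\lfloor\lambda\rfloor+\lfloor\mu\rfloor+1\in\{1,\dots,n\}$. So these values of $\theta$ suffice in (3). For such $\theta$,
$$\min k=-\lfloor\theta^2/4\rfloor,\qquad\kappa_j=2j+1-\theta.$$
Let $0\le t<\theta$ with $t\equiv\theta\pmod2$. For positive $p\in(t-1,t+1)$,
$$r_p=(\theta-t)/2,\qquad s_p=(\theta+t)/2.$$
This range of $p$ has length $1$ if $t=0$ and length $2$ otherwise. For $p>\theta-1$ we have $r_p=0$, which contributes nothing.

Only $N=\lfloor n/\theta\rfloor$ can contribute to $b_n(r_p,s_p)$. For this $N$,
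$$n-2Ns_p=e-Nt,\qquad2(N+1)r_p-n=\theta-e-(N+1)t.$$
Hence the integral in $\Lambda_n(k)$ equals $c_n(\theta)$. $\square$
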